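\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\operatorname{Re}}

\title{A short proof of Ki's criterion for the zeros of $\zeta'(s)$
to stay away from the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Riemann hypothesis, H. Ki proved that the zeros
$\beta'+i\gamma'$ of $\zeta'(s)$ satisfy
$\liminf(\beta'-1/2)\log\gamma'\neq0$ precisely when, within
$O(1/\log t)$ of the critical line, $\zeta'(s)/\zeta(s)$ differs by
$O(\log t)$ from $1/(s-\rho)$, with $\rho$ the nearest zero of
$\zeta(s)$. We give a short proof by working at the stationary points
of Riemann's $\Xi$-function. One direction rests on Rouch\'e's theorem
for a linear function, and the other on Schwarz's lemma. Neither
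Zhang's theorem on close pairs of zeros nor any count of zeros in short
intervals is needed.
\end{abstract}

\section{Introduction}

Throughout we assume the Riemann hypothesis (RH). We write
$s=\sigma+it$, and denote the nontrivial zeros of $\zeta(s)$ by
$\rho=1/2+i\gamma$ and the nonreal zeros of $\zeta'(s)$ by
$\rho'=\beta'+i\gamma'$. By work of A. Speiser \cite{Sp} and of
N. Levinson and H. L. Montgomery \cite{LM}, we then always have
$\beta'\geqslant1/2$.

How near $\rho'$ can come to the critical line is tied to the gaps
between consecutive distinct ordinates $\gamma<\gamma^+$. A conjecture
of K. Soundararajan \cite{So} asserts the equivalence of
\[
\text{(i)}\quad\liminf_{\gamma'\to\infty}(\beta'-1/2)\log\gamma'=0,
\qquad
\text{(ii)}\quad\liminf_{\gamma\to\infty}(\gamma^+-\gamma)\log\gamma=0.
\]
Y. Zhang \cite{Zh} deduced (i) from (ii) by finding a zero of
$\zeta'(s)$ near every close pair of zeros of $\zeta(s)$, and F. Ge
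\cite{Ge} later located that zero more accurately. Partial results in
the other direction are due to M. Z. Garaev and C. Y.
Y{\i}ld{\i}r{\i}m \cite{GY}, D. W. Farmer and H. Ki \cite{FK}, and
M. Radziwi{\l}{\l} \cite{Ra}.

Ki \cite[Theorem 1]{Ki} determined exactly when (i) fails. His result
is the equivalence of (1) and (2) below, and our purpose is to prove it
simply. We do so by way of a third condition. Put
\[
\xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad
\Xi(t)=\xi(\tfrac12+it).
\]
Call $\lambda>0$ a \emph{stationary point} if $\Xi'(\lambda)=0$ and
$\Xi(\lambda)\neq0$, and for such a point let
\[
S(\lambda)=\sum_{\gamma}\frac1{(\lambda-\gamma)^2}.
\]
Sums over $\rho$ or $\gamma$ include the zeros in both half-planes,
with multiplicity, and conjugate zeros are taken together. Let
$\rho_c=1/2+i\gamma_c$ be the nontrivial zero nearest to $s$, a tie
being decided in favor of the zero nearer the origin.

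\begin{thrm}\label{t:main}
Under RH, each of these statements implies the other two.

{\rm (1)} $\liminf_{\gamma'\to\infty}(\beta'-1/2)\log\gamma'\neq0$.

{\rm (2)} For every fixed $c>0$,
\[
\frac{\zeta'}{\zeta}(s)=\frac1{s-\rho_c}+O(\log t)\qquad(t\to\infty)
\]
uniformly for $|\sigma-1/2|<c/\log t$.

{\rm (3)} Only finitely many zeros of $\zeta(s)$ are multiple, and
$S(\lambda)=O(\log^2\lambda)$ at the stationary points $\lambda$.

\noindent When they hold, we have
\begin{equation}\label{e:all}
\frac{\zeta'}{\zeta}(s)=\frac{m(\rho_c)}{s-\rho_c}+O(\log t)
\end{equation}
in the whole region $t\geqslant10$, $|\sigma-1/2|<c/\log t$, where
$m(\rho)$ is the multiplicity of $\rho$.
\end{thrm}

The range of $t$ calls for a comment. Ki prints (2) with
$t\geqslant10$, and derives it from (1) for all sufficiently large $t$
(see \cite[Theorem 4(B)]{Ki}). By \eqref{e:all}, the formula in (2)
does hold for all $t\geqslant10$ outside fixed, arbitrarily small discs
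about the finitely many multiple zeros, if there are any. Inside such a
disc it is false, as the residue shows. Neither Ki's argument nor ours
excludes finitely many multiple zeros. For the converse we use (2) only
for $c=1$ and large $t$.

The only earlier proof that we know is Ki's. It first invokes Zhang's
theorem to separate the zeros of $\zeta(s)$. It then shows, through
three auxiliary estimates and Rouch\'e's theorem, that for separated
zeros both (1) and (2) are equivalent to
\[
\sum_{0<|\tilde\gamma-\gamma|\leqslant1}\frac1{\gamma-\tilde\gamma}
=O(\log\gamma),
\]
where $\tilde\gamma$ runs over the ordinates. Thus close pairs of zeros
and unbalanced configurations of zeros are treated by different
arguments.

We expand about a stationary point instead of a zero. There the signed
sum $\sum1/(\lambda-\gamma)$ vanishes, and only the positive sum
$S(\lambda)$ remains. Since $S(\lambda)$ dominates each of its terms,
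it controls the error in the expansion with no hypothesis on spacing.
Zhang's implication from (ii) to (i) is now a consequence of the proof:
the stationary point in $(\gamma,\gamma^+)$ has
$S(\lambda)\geqslant(\gamma^+-\gamma)^{-2}$, so (ii) contradicts (3).

\section{Proof of Theorem 1}

Besides the inequality $\beta'\geqslant1/2$, we use two textbook facts
\cite[Chapters 12 and 15]{Da}. The first is that the number $N(T)$ of
zeros with $0<\gamma\leqslant T$ is asymptotic to $(T/2\pi)\log T$. The
second comes from the Hadamard product and Stirling's formula: for
$0\leqslant\sigma\leqslant1$ and $t\geqslant10$,
\begin{equation}\label{e:pf}
\frac{\zeta'}{\zeta}(s)=H(s)-\frac12\log t+O(1),\qquad
H(s):=\frac{\xi'}{\xi}(s)=\sum_\rho\frac1{s-\rho}.
\end{equation}

On the critical line,
\[
iH(\tfrac12+it)=\frac{\Xi'}{\Xi}(t)=\sum_\gamma\frac1{t-\gamma}
\]
is real, and it decreases strictly from $+\infty$ to $-\infty$ on each
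interval $(\gamma,\gamma^+)$. So the stationary points and the distinct
positive ordinates alternate.

\begin{prop}\label{p:zero}
Let $\lambda$ be a sufficiently large stationary point with
$S(\lambda)\geqslant36\log^2\lambda$. Then $\zeta'(s)$ has a zero
$\rho'$ with
\[
\left|\rho'-(\tfrac12+i\lambda)\right|<\frac{2\log\lambda}{S(\lambda)}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Put $w=1/2+i\lambda$, $L=\log\lambda$, $S=S(\lambda)$ and $r=2L/S$.
Since $\sqrt S\geqslant6L$, we have $r\leqslant1/(18L)$, and every zero
$\rho$ satisfies
\[
|w-\rho|\geqslant S^{-1/2}\geqslant3r.
\]
Hence on the disc $|s-w|\leqslant r$ we have $|s-\rho|\geqslant2r$, and
$\zeta'/\zeta$ is holomorphic there. As
$(w-\rho)^2=-(\lambda-\gamma)^2$,
\[
\frac1{s-\rho}-\frac1{w-\rho}
=\frac{s-w}{(\lambda-\gamma)^2}\left(1-\frac{s-w}{s-\rho}\right).
\]
Summing over $\rho$ and using $H(w)=0$, we find that on the disc
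\[
|H(s)-(s-w)S|\leqslant\tfrac12rS=L.
\]
By \eqref{e:pf}, also $|\zeta'(s)/\zeta(s)-H(s)|<L$ there, once
$\lambda$ is large. So on the circle $|s-w|=r$,
\[
\left|\frac{\zeta'}{\zeta}(s)-(s-w)S\right|<2L=|(s-w)S|.
\]
By Rouch\'e's theorem, $\zeta'/\zeta$ has a zero inside the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) $\Rightarrow$ (3). Since $\beta'\geqslant1/2$, there is a
$\delta>0$ such that $\beta'-1/2>\delta/\log\gamma'$ for all large
$\gamma'$. A multiple zero of $\zeta(s)$ is a zero of $\zeta'(s)$ with
$\beta'=1/2$, so there are only finitely many. If $\lambda$ is large
and $S(\lambda)\geqslant36\log^2\lambda$, the zero given by
Proposition \ref{p:zero} has $|\gamma'-\lambda|<1$, and therefore
\[
\frac{\delta}{2\log\lambda}<\beta'-\frac12<\frac{2\log\lambda}{S(\lambda)}.
\]
Thus $S(\lambda)\leqslant\max(36,4/\delta)\log^2\lambda$ for every
large $\lambda$.

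\medskip
(3) $\Rightarrow$ (2). Let $t$ be large and $|\sigma-1/2|<c/\log t$.
Take consecutive stationary points with
$\lambda_-\leqslant t<\lambda_+$. Exactly one zero
$\rho_0=1/2+i\gamma_0$ has its ordinate between them, and it is simple.
Since $N(2t)-N(t)\to\infty$, we have $\lambda_+<2t$. So (3) gives
\[
K:=S(\lambda_-)+S(\lambda_+)=O(\log^2t).
\]
An ordinate $\gamma\neq\gamma_0$ lies outside $[\lambda_-,\lambda_+]$,
so it is at least as close to one of $\lambda_\pm$ as it is to $t$.
Hence
\begin{equation}\label{e:K}
\sum_{\gamma\neq\gamma_0}\frac1{(t-\gamma)^2}\leqslant K.
\end{equation}

Let $R(s)=H(s)-1/(s-\rho_0)$. The real function
\[
iR(\tfrac12+iu)=\sum_{\gamma\neq\gamma_0}\frac1{u-\gamma}
\]
decreases on $\lambda_-\leqslant u\leqslant\lambda_+$. Because
$H(1/2+i\lambda_\pm)=0$, its values at the endpoints are
$-1/(\lambda_\pm-\gamma_0)$, and these have modulus at most $\sqrt K$.
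Therefore $|R(1/2+it)|\leqslant\sqrt K$. Using
$|s-\rho|\geqslant|t-\gamma|$ and \eqref{e:K}, we obtain
\begin{align*}
|R(s)|&\leqslant|R(\tfrac12+it)|
+\sum_{\rho\neq\rho_0}\frac{|\sigma-1/2|}{|s-\rho|\,|t-\gamma|}\\
&\leqslant\sqrt K+\frac{cK}{\log t}=O(\log t).
\end{align*}
By \eqref{e:pf}, this is (2) with $\rho_0$ in place of $\rho_c$. If
$\rho_c\neq\rho_0$, then \eqref{e:K} shows that
\[
\frac1{|s-\rho_0|}\leqslant\frac1{|s-\rho_c|}
\leqslant\frac1{|t-\gamma_c|}\leqslant\sqrt K,
\]
so replacing $\rho_0$ by $\rho_c$ costs only $O(\log t)$.

\medskip
(2) $\Rightarrow$ (1). Choose $C\geqslant2$ so that, for large $t$,
\begin{equation}\label{e:C}
\left|\frac{\zeta'}{\zeta}(s)-\frac1{s-\rho_c}\right|\leqslant C\log t
\qquad\left(|\sigma-\tfrac12|<\frac1{\log t}\right).
\end{equation}
A comparison of residues shows that all zeros of $\zeta(s)$ with large
ordinate are simple. So if $\gamma'$ is large, then $\zeta(\rho')\neq0$
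and $\zeta'/\zeta$ vanishes at $\rho'$. Put $L=\log\gamma'$ and
$r=1/(2CL)$. We claim that
\begin{equation}\label{e:low}
(\beta'-\tfrac12)L\geqslant\frac1{32C^2}.
\end{equation}

This is clear if $\beta'-1/2>r$, so suppose that
$0\leqslant\beta'-1/2\leqslant r$. On the disc $|s-\rho'|\leqslant r$
we have $\log t<2L$ and $|\sigma-1/2|\leqslant2r<1/\log t$, so
\eqref{e:C} applies. At $s=\rho'$ it says that every zero of $\zeta(s)$
is at distance at least $1/(CL)=2r$ from $\rho'$. Thus $\zeta'/\zeta$
is holomorphic on the disc, and by \eqref{e:C} its modulus there is at
most $1/r+2CL=2/r$. Schwarz's lemma now gives
\[
\left|\frac{\zeta'}{\zeta}(\tfrac12+i\gamma')\right|
\leqslant\frac2r\cdot\frac{\beta'-1/2}{r}=8C^2L^2(\beta'-\tfrac12).
\]
But $\R H=0$ on the critical line, so by \eqref{e:pf} the left side is
at least $L/2+O(1)>L/4$. This proves \eqref{e:low}, and hence (1).

\medskip
Finally, $\zeta'(s)/\zeta(s)-m(\rho_c)/(s-\rho_c)$ is bounded on every
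bounded part of the half-plane $t\geqslant10$, because near each pole
we have subtracted the principal part. Together with (2) and (3), this
gives \eqref{e:all}.
\end{proof}

\section{Acknowledgment}

Two of the tools above come from Ki's proof \cite{Ki}. He applies
Rouch\'e's theorem, on a disc centered at a zero of $\zeta(s)$, and his
Proposition 2.3 uses the monotonicity of a sum over zeros with one term
removed. The alternation of zeros and stationary points is classical;
compare \cite[Section 8.3]{Ed}. The negativity of $\R\zeta'/\zeta$ on
the critical line is used in \cite{LM}. Sums of inverse squares, taken
at $\gamma$ or $\gamma'$, occur in \cite{GY} and \cite{Ki}. Expansions
of the logarithmic derivative about the midpoint of a close pair of
zeros are used to locate a zero of the derivative in \cite{Du} and
\cite{St}. For such a pair, the bound for $\beta'-1/2$ supplied by
Proposition \ref{p:zero} is essentially that of \cite[Theorem 2]{Ge}.

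\end{document}
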